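\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\PD}{\partial}

\title[A plane wave approach to the range of the SMT]{A plane wave approach to the range of the spherical mean transform in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd dimensions, the range of the spherical mean transform is described by symmetry conditions on spherical harmonic coefficients. Chatterjee, Krishnan and Tushir recently constructed an explicit preimage for every function satisfying these conditions. We give a short, self-contained proof of their result, including all of its reconstruction formulas. The data are used as the profiles of a superposition of plane waves. The range conditions make this wave vanish on a paraboloid, and the preimage is its flux through the paraboloid. The verification reduces to Green's identity and Fourier inversion.
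\end{abstract}
\maketitle

\section{Introduction and main results}

Let $n=2k+3$ with $k\geq0$ an integer, let $\Bb$ be the open unit ball of $\Rb^n$, and let $\omega_n$ be the area of $\Sn$. The \emph{spherical mean transform} (SMT) of $f\in C_c^\infty(\Bb)$ is
\[
\Rc f(p,t)=\frac1{\omega_n}\int_{\Sn}f(p+t\theta)\,\D S(\theta),\qquad p\in\Sn,\ t>0 .
\]
Spherical means are a classical tool for the wave equation \cite{John}, and $\Rc$ models the measurements of thermoacoustic tomography \cite{KK08}. Inversion formulas can be found in \cite{FPR,Pal}, and descriptions of the range in \cite{AmbK,FR,AKQ,AFK,AN,KK24}.

We are concerned with the description due to Agrawal, Ambartsoumian, Krishnan and Singhal. Fix an orthonormal basis $\{Y_{q,s}:q\geq0,\ 1\leq s\leq d_q\}$ of spherical harmonics, $q$ being the degree. For $g\in C_c^\infty(\Sn\times(0,2))$ put
\[
h(p,t)=\frac{\omega_n}{\omega_{n-1}}\,t^{n-2}g(p,t),\qquad
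h_{q,s}(t)=\int_{\Sn}h(p,t)\overline{Y}_{q,s}(p)\,\D S(p),
\]
and define the operators
\[
D=\frac1t\frac{\D}{\D t},\qquad
\Lc_m=\sum_{l=0}^m a_{m,l}\,(1-t)^{m-l}D^{m-l},\qquad\text{where }
a_{m,l}=\frac{(m+l)!}{(m-l)!\,l!\,2^l}.
\]

\begin{theorem}[Range characterization \cite{AAKN1}]\label{thm:range}
A function $g\in C_c^\infty(\Sn\times(0,2))$ lies in $\Rc(C_c^\infty(\Bb))$ exactly when, for every $(q,s)$, some $\phi_{q,s}\in C_c^\infty((0,2))$ satisfies
\begin{equation}\label{RC}
h_{q,s}=D^q\phi_{q,s},\qquad
[\Lc_{k+q}\phi_{q,s}](1-t)=[\Lc_{k+q}\phi_{q,s}](1+t)\quad(0\leq t\leq1).
\end{equation}
\end{theorem}

We know of three proofs that \eqref{RC} is sufficient. The original one passes through a cross product identity for Bessel functions to the range theorem of Agranovsky, Kuchment and Quinto \cite{AKQ}. A second one combines the range theorem of Finch and Rakesh \cite{FR} with \cite{AAKN2}, where \eqref{RC} is shown to be equivalent to their condition
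\begin{equation}\label{FRcond}
\int_{\Sn}[D^{n-2}h](p,|x-p|)\,\D S(p)=0,\qquad x\in\Bb .
\end{equation}
Both leave the existence of a smooth preimage with the right support to an earlier range theorem. The third proof, by Chatterjee, Krishnan and Tushir \cite{CKT}, writes the preimage down one spherical harmonic at a time. It uses the inversion by ordinary differential equations of \cite{CKTode,CST}, a chain of binomial identities, an analysis of the order of vanishing at the origin, and estimates of Gegenbauer polynomials to sum the series.

Our purpose is to prove the results of \cite{CKT} more simply. The starting point is the identity
\begin{equation}\label{lift}
\tfrac12|x-p|^2=\psi(x)-x\cdot p\quad(p\in\Sn),\qquad\text{where }\psi(x)=\tfrac12(1+|x|^2).
\end{equation}
It shows that the integral in \eqref{FRcond} is the restriction to the paraboloid $w=\psi(x)$ of a superposition of plane waves in $(x,w)\in\Rb^{n+1}$. Green's identity carries integrals over the paraboloid to the plane $w=1$, and there they are ordinary Fourier transforms. This has the following benefits.
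\begin{itemize}
\item The preimage is a single integral of a smooth function. Smoothness at the origin is automatic, and no series has to be estimated.
\item No earlier range theorem or inversion formula for $\Rc$ is used. The only special function input is the Funk--Hecke theorem with Rodrigues' formula.
\item The combinatorics consists of a two-term recursion for $a_{m,l}$ and the binomial theorem.
\end{itemize}

Several ingredients are known, although we prove them in the form needed. For data already known to lie in the range, \eqref{fdef} below is a case of Palamodov's inversion formula \cite[Theorem 3.1 and Corollary 4.3]{Pal}, which also exploits the fact that \eqref{lift} is affine in $p$. The implication from \eqref{RC} to \eqref{FRcond}, our Lemma \ref{lem:U}(i), is from \cite{AAKN2}. Formula \eqref{top} is the Fourier form of the translation representation of Lax and Phillips \cite[Chapter IV]{LP}. Kuchment and Kunyansky \cite{KK24} obtained range conditions from the Radon transform of a different wave, the one with boundary values on $\Sn$ radiating outside the ball. What we add is the use of Green's identity between the paraboloid and the plane to prove existence, and the short derivation of the formulas of \cite{CKT}.

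Section \ref{sec:prelim} contains two preliminary facts. Section \ref{sec:rep} introduces the wave and computes the equivalent forms of the preimage, and Section \ref{sec:proof} completes the proofs.

\subsection{Main results}
The next two theorems are Theorems 1.4 and 1.5 of \cite{CKT}, with the closed formula \eqref{fdef} added. They contain the sufficiency part of Theorem \ref{thm:range}. The necessity part is neither used nor reproved here.

\begin{theorem}[Reconstruction for radial data]\label{thm:radial}
Let $g\in C_c^\infty((0,2))$, and suppose that $[\Lc_kh](1-t)=[\Lc_kh](1+t)$ for $0\leq t\leq1$. Then exactly one $f\in C_c^\infty(\Bb)$ satisfies $\Rc f=g$. It is radial, and for $0<t<1$:
\begin{itemize}
\item if $k=0$, then $f(t)=\dfrac{h'(1-t)-h'(1+t)}{2t}$;
\item if $k\geq1$, then, with $h_k=4^kh$,
\begin{equation}\label{frad}
f(t)=\frac1{2^{3k+1}k!}\sum_{j=0}^{k-1}(-1)^{k-j-1}\binom{k-1}{j}
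D^{k-j}\left(\frac{[D^{j+1}h_k](1+t)-[D^{j+1}h_k](1-t)}{t}\right).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Reconstruction for general data]\label{thm:general}
Let $g\in C_c^\infty(\Sn\times(0,2))$ satisfy \eqref{RC}. Then
\begin{equation}\label{fdef}
f(x)=\frac{1-|x|^2}{(-4\pi)^{k+1}k!}\int_{\Sn}[D^{n-1}h](p,|x-p|)\,\D S(p),\qquad x\in\Bb,
\end{equation}
is the unique function in $C_c^\infty(\Bb)$ with $\Rc f=g$. Its expansion $f(t\theta)=\sum_{q,s}f_{q,s}(t)Y_{q,s}(\theta)$ converges uniformly with all derivatives. With $m=k+q$, the coefficients are as follows for $0<t<1$.
\begin{itemize}
\item If $m=0$, then
\begin{equation}\label{f0}
f_{0,1}(t)=\frac{h_{0,1}'(1-t)-h_{0,1}'(1+t)}{2t}.
\end{equation}
\item If $m\geq1$, put
\[
Q=\big((1+t)^2-u^2\big)\big(u^2-(1-t)^2\big),\qquad
\kappa=\frac{t^2-1}{t^{2k+q+1}\,2^{4k+3q-2}\,k!\,(m-1)!}.
\]
Then, with $D$ acting in the variable $u$,
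\begin{align}
f_{q,s}(t)&=(-1)^{m-1}\kappa\int_{1-t}^{1+t}\frac{\D}{\D u}[D^{2k+q}h_{q,s}](u)\,Q^{m-1}\,\D u\label{f1}\\
&=\kappa\int_{1-t}^{1+t}\frac{\D}{\D u}[D^{k+1}h_{q,s}](u)\,D^{m-1}(Q^{m-1})\,\D u\label{f2}\\
&=\kappa\,\Big[[D^{k+1}h_{q,s}](u)\,D^{m-1}(Q^{m-1})\Big]_{u=1-t}^{u=1+t}\notag\\
&\qquad-\kappa\int_{1-t}^{1+t}\frac{\D}{\D u}[D^{k}h_{q,s}](u)\,D^{m}(Q^{m-1})\,\D u .\label{f3}
\end{align}
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $Y$ be a spherical harmonic of degree $q$, let $m=k+q$, and let $F\in C^\infty([-1,1])$. The Funk--Hecke theorem and Rodrigues' formula \cite[Chapter 2]{AH} state that
\begin{gather*}
\int_{\Sn}F(\theta\cdot p)Y(\theta)\,\D S(\theta)=\omega_{n-1}Y(p)\int_{-1}^1F(y)P_q(y)(1-y^2)^k\,\D y,\\
\text{where}\quad P_q(y)(1-y^2)^k=\frac{(-1)^qk!}{2^q\,m!}\frac{\D^q}{\D y^q}(1-y^2)^m .
\end{gather*}
Since $\omega_{n-1}=2\pi^{k+1}/k!$, integrating by parts $q$ times gives
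\begin{equation}\label{FH}
\frac1{(2\pi)^{k+1}}\int_{\Sn}F(\theta\cdot p)Y(\theta)\,\D S(\theta)
=\frac{Y(p)}{2^mm!}\int_{-1}^1F^{(q)}(y)(1-y^2)^m\,\D y .
\end{equation}

The second fact collects classical formulas for radial waves in dimension $2m+3$. On functions of $(t,w)$ we write $D_t=t^{-1}\PD_t$.

\begin{lemma}\label{lem:A}
For $\Phi\in C^\infty(\Rb)$ and $m\geq0$ let
\[
A_m(t,w)=D_t^m\left(\frac{\Phi(w+t)-\Phi(w-t)}{t}\right),\qquad t>0,\ w\in\Rb .
\]
Then
\begin{align}
A_m&=\frac1{2^mm!}\int_{-1}^1\Phi^{(2m+1)}(w+ty)(1-y^2)^m\,\D y,\label{Aint}\\
A_m&=\frac{(-1)^m}{t^{2m+1}}\sum_{l=0}^ma_{m,l}\Big((-t)^{m-l}\Phi^{(m-l)}(w+t)-t^{m-l}\Phi^{(m-l)}(w-t)\Big),\label{Asum}\\
\PD_w^2A_m&=t^2A_{m+2}+(2m+3)A_{m+1}.\label{Awave}
\end{align}
\end{lemma}

\begin{proof}
For $m=0$, the first two formulas are clear, and the third is the equation $\PD_w^2(tA_0)=\PD_t^2(tA_0)$ divided by $t$. Each formula passes from $m$ to $m+1$ on applying $D_t$. In \eqref{Aint}, integrate by parts once, using $\frac{\D}{\D y}(1-y^2)^{m+1}=-2(m+1)y(1-y^2)^m$. In \eqref{Awave}, use $D_t(t^2)=2$. For \eqref{Asum}, the product rule gives
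\[
D_t\sum_l(-1)^la_{m,l}\frac{\Phi^{(m-l)}(w+t)}{t^{m+l+1}}
=\sum_l(-1)^l\big(a_{m,l}+(m+l)a_{m,l-1}\big)\frac{\Phi^{(m+1-l)}(w+t)}{t^{m+l+2}},
\]
where $a_{m,-1}=a_{m,m+1}=0$, and $a_{m,l}+(m+l)a_{m,l-1}=a_{m+1,l}$. The terms containing $w-t$ follow by the substitution $t\mapsto-t$, which commutes with $D_t$.
\end{proof}

\section{The reconstruction function and its equivalent representations}\label{sec:rep}

From now on $g$ satisfies \eqref{RC} and $f$ is defined by \eqref{fdef}. This includes the setting of Theorem \ref{thm:radial}, where we take $\phi_{0,1}=h_{0,1}$ and $\phi_{q,s}=0$ for $q\geq1$.

The substitution $\tau=t^2/2$ maps $(0,2)$ onto itself and turns $D$ into $\PD_\tau$. Define $H$ by $H(p,t^2/2)=h(p,t)$, and extend it by zero to a smooth function on $\Sn\times\Rb$. Choose $0<a<b<2$ such that $H$ is supported in $\Sn\times[a,b]$. The function
\begin{equation}\label{Udef}
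U(x,w)=\frac1{(2\pi)^{k+1}}\int_{\Sn}[\PD_\tau^{n-2}H](p,w-x\cdot p)\,\D S(p)
\end{equation}
is smooth on $\Rb^{n+1}$, and $\PD_w^2U=\Delta_xU$ because $|p|=1$. By \eqref{lift},
\begin{equation}\label{fU}
f(x)=c\,(1-|x|^2)\,[\PD_wU](x,\psi(x)),\qquad c=\frac{(-1)^{k+1}}{2^{k+1}k!}.
\end{equation}

Fix $(q,s)$ and put $m=k+q$. Define $\Phi\in C_c^\infty((0,2))$ by $\Phi(t^2/2)=\phi_{q,s}(t)$, extend it by zero, and let $A_0,A_1,\dots$ be the corresponding functions of Lemma \ref{lem:A}. By \eqref{RC}, the $(q,s)$ coefficient of $H$ is $\Phi^{(q)}$. Insert \eqref{Udef} in the integral below, apply \eqref{FH} in $\theta$ for each fixed $p$, and then integrate in $p$. As $n-2+2q=2m+1$, the result is
\begin{equation}\label{Uqs}
\begin{aligned}
\int_{\Sn}U(t\theta,w)\overline{Y}_{q,s}(\theta)\,\D S(\theta)
&=\frac{(-t)^q}{2^mm!}\int_{-1}^1\Phi^{(2m+1)}(w-ty)(1-y^2)^m\,\D y\\
&=(-t)^qA_m(t,w),
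\end{aligned}
\end{equation}
where the last step is \eqref{Aint} with $y$ replaced by $-y$.

\begin{lemma}\label{lem:U}
The function $U$ vanishes
\begin{enumerate}
\item[(i)] at $(x,\psi(x))$ for every $x\in\overline{\Bb}$;
\item[(ii)] on the open set $E=\{(x,w):w-|x|<a,\ w+|x|>b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Uqs}, continuity, and the completeness of spherical harmonics, it is enough to prove the corresponding statements about $A_m$ for each $(q,s)$.

(i) Write $\psi(t)=(1+t^2)/2$, so that $\psi(t)\pm t=(1\pm t)^2/2$. Then \eqref{Asum} and \eqref{RC} give
\begin{equation}\label{Azero}
A_m(t,\psi(t))=\frac{(-1)^m}{t^{2m+1}}\Big([\Lc_m\phi_{q,s}](1+t)-[\Lc_m\phi_{q,s}](1-t)\Big)=0,\qquad0<t<1 .
\end{equation}

(ii) On each component of $\Rb\setminus[a,b]$ we have $\Phi^{(q)}=0$, so $\Phi$ is a polynomial there. This polynomial is zero because $\Phi$ has compact support. By its definition, $A_m$ therefore vanishes on the open set where $w-t<a$ and $w+t>b$.
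\end{proof}

The rest of this section identifies \eqref{fdef} with the formulas of \cite{CKT}. It is not needed for the proof that $\Rc f=g$.

\begin{proposition}\label{prop:rep}
The coefficients of $f$ are given by \eqref{f0}--\eqref{f3}. If $g$ does not depend on $p$, then $f$ is radial and is given by the formulas of Theorem \ref{thm:radial}.
\end{proposition}

\begin{proof}
Let $0<t<1$. For a function $B(t,w)$ write $B^*(t)=B(t,\psi(t))$. The chain rule gives $D(B^*)=(TB)^*$, where $T=D_t+\PD_w$. By \eqref{fU} and \eqref{Uqs},
\begin{equation}\label{fqsA}
f_{q,s}(t)=c\,(1-t^2)(-t)^q\,(\PD_wA_m)^* .
\end{equation}
If $m=0$, this reads
\[
f_{0,1}(t)=\frac{(1+t)h_{0,1}'(1-t)-(1-t)h_{0,1}'(1+t)}{2t}.
\]
Differentiating \eqref{RC} gives $h_{0,1}'(1-t)+h_{0,1}'(1+t)=0$, and \eqref{f0} follows.

Let $m\geq1$. By \eqref{Azero} we have $A_m^*=0$, and applying $D$ gives $A_{m+1}^*=-(\PD_wA_m)^*$. Hence \eqref{Awave}, with $m-1$ in place of $m$, yields
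\begin{equation}\label{key}
(\PD_w^2A_{m-1})^*=-t^2(\PD_wA_m)^* .
\end{equation}
Compute the left side from \eqref{Aint} and substitute $u^2/2=\psi(t)+ty$. Then $t\,\D y=u\,\D u$ and $Q=4t^2(1-y^2)$, while $u\,\Phi^{(2m+1)}(u^2/2)=\frac{\D}{\D u}[D^{2k+q}h_{q,s}](u)$. Thus
\[
(\PD_w^2A_{m-1})^*=\frac1{8^{m-1}(m-1)!\,t^{2m-1}}\int_{1-t}^{1+t}\frac{\D}{\D u}[D^{2k+q}h_{q,s}](u)\,Q^{m-1}\,\D u .
\]
Together with \eqref{fqsA} and \eqref{key}, this is \eqref{f1}. Now integrate by parts in the form $\int(DF)'G=[(DF)G]-\int F'\,DG$. The first $m-1$ steps produce no boundary terms, since $Q$ vanishes at $u=1\pm t$, and they give \eqref{f2}. One more step gives \eqref{f3}.

Finally, let $g$ be independent of $p$. Then $f$ is radial by \eqref{fdef}, so $f=f_{0,1}Y_{0,1}$ and $h=h_{0,1}Y_{0,1}$. For $k=0$ the claim is \eqref{f0}. For $k\geq1$, multiplying by the constant $Y_{0,1}$ shows that \eqref{fqsA} and \eqref{key} hold with $q=0$, $\Phi=H$, and $f$ in place of $f_{q,s}$. The quotient in \eqref{frad} is $4^k(\PD_w^{j+1}A_0)^*$. Since $T$ and $\PD_w$ commute and $\PD_w-T=-D_t$, the binomial theorem shows that the right side of \eqref{frad} equals
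\[
\frac{\big(T\PD_w(\PD_w-T)^{k-1}A_0\big)^*}{2^{k+1}k!}
=c\,\big(\PD_wA_k+\PD_w^2A_{k-1}\big)^*
=c\,(1-t^2)(\PD_wA_k)^*=f(t).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:radial} and \ref{thm:general}}\label{sec:proof}

\subsection{Step 1: \texorpdfstring{$f$}{f} is smooth and compactly supported}
By \eqref{fU}, $f$ is smooth. The open set $E$ of Lemma \ref{lem:U} contains $(x,\psi(x))=(x,1)$ whenever $|x|=1$. Hence $f$ vanishes near $\Sn$, and $f\in C_c^\infty(\Bb)$.

\subsection{Step 2: \texorpdfstring{$\Rc f=g$}{Rf=g}}
For $p\in\Sn$ and real $\lambda\neq0$, let $V(x,w)=e^{-i\lambda(w-x\cdot p)}$. Since $U$ and $V$ both solve the wave equation, the vector field
\[
\big(U\nabla_xV-V\nabla_xU,\ V\PD_wU-U\PD_wV\big)
\]
on $\Rb^{n+1}$ has divergence zero. So its upward fluxes through the bottom and the top of the convex region $\{(x,w):\psi(x)<w<1\}$ are equal.

On the bottom, the upward area element is $(-x,1)\,\D x$ with $x\in\Bb$. There $U=0$ by Lemma \ref{lem:U}(i), and differentiating $U(x,\psi(x))=0$ gives $\nabla_xU=-x\,\PD_wU$. The flux density is therefore $(1-|x|^2)V\PD_wU$. By \eqref{lift} and \eqref{fU}, the equality of the fluxes reads
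\begin{equation}\label{green}
\int_{\Bb}f(x)e^{-i\lambda|x-p|^2/2}\,\D x
=c\,e^{-i\lambda}\int_{\Bb}[\PD_wU+i\lambda U](x,1)\,e^{i\lambda p\cdot x}\,\D x .
\end{equation}

To evaluate the right side, let $\widehat H(p,\lambda)=\int_\Rb H(p,\tau)e^{-i\lambda\tau}\,\D\tau$ and
\[
G_w(\lambda p)=\frac{\widehat H(p,\lambda)e^{i\lambda w}-\widehat H(-p,-\lambda)e^{-i\lambda w}}{i\lambda}.
\]
This expression is unchanged under $(p,\lambda)\mapsto(-p,-\lambda)$, so it defines a continuous function $G_w$ on $\Rb^n\setminus\{0\}$. It is integrable, since it is $O(|\lambda|^{-1})$ and decays rapidly at infinity. Write $\PD_\tau^{n-2}H$ in \eqref{Udef} as an inverse Fourier transform in $\tau$. As $(i\lambda)^{n-1}=(-1)^{k+1}|\lambda|^{n-1}$, we obtain
\begin{align*}
U(x,w)&=\frac{(-1)^{k+1}}{(2\pi)^{k+2}}\int_{\Sn}\int_\Rb\frac{\widehat H(p,\lambda)e^{i\lambda w}}{i\lambda}\,e^{-i\lambda p\cdot x}\,|\lambda|^{n-1}\,\D\lambda\,\D S(p)\\
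&=\frac{(-1)^{k+1}}{(2\pi)^{k+2}}\int_{\Rb^n}G_w(\xi)e^{-i\xi\cdot x}\,\D\xi ,
\end{align*}
using polar coordinates $\xi=\lambda p$ on each of the halves $\lambda>0$ and $\lambda<0$.

The interval $b-1<w<a+1$ contains $w=1$. For $w$ in this interval, Lemma \ref{lem:U}(ii) shows that $U(\cdot,w)$ vanishes outside $\Bb$. Fourier inversion in $\Rb^n$ then gives
\[
\int_{\Bb}U(x,w)e^{i\lambda p\cdot x}\,\D x=(-2\pi)^{k+1}G_w(\lambda p).
\]
Apply $\PD_w+i\lambda$, which annihilates the second term of $G_w$, and set $w=1$:
\begin{equation}\label{top}
e^{-i\lambda}\int_{\Bb}[\PD_wU+i\lambda U](x,1)\,e^{i\lambda p\cdot x}\,\D x=2(-2\pi)^{k+1}\widehat H(p,\lambda).
\end{equation}

Since $2c(-2\pi)^{k+1}=\omega_{n-1}$, the right side of \eqref{green} is $\omega_{n-1}\widehat H(p,\lambda)$. Using polar coordinates centered at $p$ on the left side, and the definition of $H$ on the right, we arrive at
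\[
\int_0^\infty t^{n-2}\,\Rc f(p,t)\,e^{-i\lambda t^2/2}\,t\,\D t
=\int_0^\infty t^{n-2}\,g(p,t)\,e^{-i\lambda t^2/2}\,t\,\D t
\]
for all $\lambda\neq0$. Both sides are Fourier transforms, in the variable $\tau=t^2/2$, of continuous functions with compact support. Hence $\Rc f=g$.

\subsection{Step 3: uniqueness and the expansion}
The injectivity of $\Rc$ is well known. We include the standard argument by moment polynomials (compare \cite{AQ}). Suppose that $v\in C_c^\infty(\Bb)$ and $\Rc v=0$. The polynomials $M_j(z)=\int v(x)|z-x|^{2j}\,\D x$ vanish on $\Sn$. Moreover, $M_0$ is constant and $\Delta M_j=2j(2j+n-2)M_{j-1}$ for $j\geq1$. By induction and the maximum principle, every $M_j$ is zero. Thus $v*e^{-|\cdot|^2}=\sum_j(-1)^jM_j/j!=0$, and taking Fourier transforms gives $v=0$.

The convergence of the expansion is a general property of functions in $C_c^\infty(\Bb)$. The orthogonal projection $\Pi_N$ of $L^2(\Rb^n)$ onto the harmonics of degree at most $N$ is a weighted average of rotations, so it preserves $C_c^\infty(\Bb)$ and commutes with $\Delta$. Hence $\Delta^j(f-\Pi_Nf)\to0$ in $L^2$ for every $j\geq0$. By the Sobolev embedding, $\Pi_Nf\to f$ uniformly with all derivatives.

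The remaining assertions of Theorems \ref{thm:radial} and \ref{thm:general} are the formulas proved in Proposition \ref{prop:rep}. \qed

\end{document}
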